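\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calS}{\mathcal S}
\newcommand{\calO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The closure order on real pencils]{The closure order on real pencils\\ of quadratic forms}
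\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathrm{GL}_n(\R)$ act by congruence on the space of real symmetric matrix pencils of size $n$. For every $n$, and with no regularity assumption, we determine the closure relations among the orbits and among the bundles, which are the strata obtained by letting the eigenvalues vary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calS_n$ be the space of pencils $P(t)=tA+B$, where $A$ and $B$ are real symmetric matrices of size $n$, and let $\mathrm{GL}_n(\R)$ act on it by $P\mapsto X^TPX$. We write $Q\leq P$ if $Q$ lies in the Euclidean closure of the orbit of $P$, and $\rk P$ for the rank of $P$ over $\R(t)$.

An orbit is determined by its minimal indices, by its Jordan blocks, and by a sign attached to each block with real or infinite eigenvalue (see \cite{Th}, \cite{LR}). For complex pencils without symmetry, the closure relations among the orbits were found by A.~Pokrzywa \cite{Po} (see also \cite{Bo}), and those among the bundles are described in \cite{EEK} and \cite{DD}. The skew-symmetric case was settled by A.~Dmytryshyn and B.~K\aa gstr\"om \cite{DK}. For symmetric pencils the question is recorded as open in \cite{Dm} and \cite{DDD1}, already over $\C$, where no signs occur. The generic bundles of bounded rank are known for complex symmetric and for Hermitian pencils \cite{DDD1}, \cite{DDD2}. Over $\R$, the orbits of regular pencils are governed by an order on signed Young diagrams which is familiar from nilpotent orbits (see \cite{Dj}, \cite{Oh}), and the behaviour of the signs under generic perturbations of rank one is studied in \cite{MMRR}.

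Here we solve the problem over $\R$, both for orbits and for bundles. For $p\in\C$ and $j\geq1$, consider the symmetric bilinear form
\begin{equation}\label{eq:form}
(v,v')\longmapsto \Res_{t=p}\frac{v^TP\,v'}{(t-p)^j}
\end{equation}
on vector polynomials of degree less than $j$. If $p$ is real we take real coefficients, and we let $h_j^+(P,p)$ and $h_j^-(P,p)$ be its positive and negative indices. Otherwise we take complex coefficients, and we let $h_j(P,p)$ be its rank. For $p=\infty$ we use the pencil $A+tB$ at the point $0$. Finally, let $\nu_j(P)$ be the dimension of the space of vector polynomials $v$ of degree less than $j$ such that $Pv=0$. All these numbers can be read from the normal form of $P$, see \eqref{eq:h} and \eqref{eq:count}.

\begin{theorem*}[see Theorem \ref{thm:orbits}]
Let $P,Q\in\calS_n$. Then $Q\leq P$ if and only if the following hold for all $j\geq1$:
\begin{enumerate}[\indent i)]
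\item $\nu_j(Q)\geq\nu_j(P)$;
\item $h_j^\pm(Q,p)\leq h_j^\pm(P,p)$ for all $p\in\R\cup\{\infty\}$;
\item $h_j(Q,p)\leq h_j(P,p)$ for all $p\in\C\smallsetminus\R$;
\item if $\rk Q=\rk P$, then the multiplicities of any $p\in\C\smallsetminus\R$ as an eigenvalue of $P$ and of $Q$ have the same parity.
\end{enumerate}
\end{theorem*}

The \emph{bundle} of $P$ is obtained by moving the eigenvalues of $P$ while keeping them distinct, the real ones travelling on $\R\cup\{\infty\}$ together with their signs (see Subsection \ref{ssec:bundles}). For complex pencils without symmetry, when two eigenvalues meet one adds the two partitions formed by the sizes of their Jordan blocks. In our setting the outcome depends on the signs. For instance, two consecutive real eigenvalues, each with a single block of size $2$, can merge into a block of size $4$ only if their signs agree. Otherwise the generic limit has blocks of sizes $3$ and $1$.

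We give explicit rules for three kinds of \emph{coalescence}: of two nonreal eigenvalues, of two consecutive real eigenvalues, and of a conjugate pair with a real point. Our second result says that these rules and the first theorem account for all limits.

\begin{theorem*}[see Theorem \ref{thm:bundles}]
Let $\calB\subset\calS_n$ be a bundle. Then $Q\in\overline\calB$ if and only if $Q\leq P'$ for some $P'$ whose bundle is obtained from $\calB$ by a finite, possibly empty, sequence of coalescences. Moreover, $\overline\calB$ is a union of bundles.
\end{theorem*}

In both proofs we regard a pencil as a quadratic form over the power series ring at each point $p$, where it is described by a diagram. The main difficulty in the first theorem comes from the degenerations which lower the rank, because they change the diagrams at all points at once. We show that, after some degenerations which preserve the rank, the difference between the diagrams of $P$ and $Q$ at each point splits into $\rk P-\rk Q$ elementary pieces, which we call \emph{strands}. By joining strands along the real line we obtain a rational function of controlled degree, and we realize it as a Schur complement in a perturbation of $Q$. This raises the rank of $Q$ by one and allows an induction. For the second theorem we replace the denominator in \eqref{eq:form} by a polynomial with several roots, and we prove that the resulting inequalities are sharp.

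Section \ref{sec:prelim} introduces diagrams and recalls the normal form. Section \ref{sec:moves} is combinatorial, and contains the decomposition into strands. The degenerations that we need are constructed in Section \ref{sec:basic}. Orbits are then treated in Section \ref{sec:orbits}, and bundles in Section \ref{sec:bundles}.

\section{Notation and preliminaries}\label{sec:prelim}

We identify signs with $\pm1$, and we set $x_+=\max(x,0)$. For $p\in\C$ we put $u=t-p$. If $p$ is real we set $\calO_p=\R[[u]]$ and $\deg p=1$, and otherwise $\calO_p=\C[[u]]$ and $\deg p=2$. Whatever is done at a nonreal point is also done at its conjugate.

\subsection{Diagrams}

A \emph{signed row} is a pair $(e,\eps)$, where $e\geq0$ is an integer, called its length, and $\eps$ is a sign. Its \emph{right sign} is $\eps$ and its \emph{left sign} is $(-1)^e\eps$. These are the signs of $\eps u^e$ on the two sides of $p$. An \emph{unsigned row} $(e)$ only has a length. Notice that rows of length zero are allowed.

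A \emph{diagram}, signed or unsigned, is a finite formal sum of rows, and a \emph{virtual diagram} is a difference of two diagrams. The rank of a diagram $D$ is its number of rows, and its length $|D|$ is the sum of their lengths. For $j\geq 0$ and a sign $s$, set
\begin{equation}\label{eq:h}
h_j^s(e,\eps)=\#\{i : e<i\leq j,\ (-1)^{i-e-1}\eps=s\},\qquad h_j(e)=(j-e)_+.
\end{equation}
Rank, length and these functions extend additively to virtual diagrams. We write $h(D)$ for the array of all the numbers $h_j^s(D)$, or $h_j(D)$, and we compare arrays entrywise. If $D(e,s)$ is the coefficient of $(e,s)$ in $D$, then a check on single rows gives
\begin{equation}\label{eq:diff}
h_{j+1}^s(D)-h_j^{-s}(D)=\sum_{e\leq j}D(e,s).
\end{equation}
The same formula holds without signs. In particular, $h(D)$ determines $D$.

Let $F$ be a symmetric matrix of rank $r$ over $\calO_p$. It is congruent to a matrix $\diag(\eps_1u^{e_1},\dots,\eps_ru^{e_r},0,\dots,0)$. We set $D_p(F)=\sum(e_i,\eps_i)$ if $p$ is real, and $D_p(F)=\sum(e_i)$ otherwise. The form \eqref{eq:form} attached to $F$ depends only on $v$ and $v'$ modulo $u^j$, so it can be computed on the diagonal matrix. Its indices, or its rank, are therefore given by $h(D_p(F))$. This also shows that $D_p(F)$ is well defined.

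For a pencil $P$, the multiplicity of $p$ as an eigenvalue is $|D_p(P)|$. If $p$ is real, the right signs of $D_p(P)$ give the inertia of $P(t)$ for $t$ slightly larger than $p$, and the left signs give it for $t$ slightly smaller.

\subsection{Normal forms}

Let $F$ be a symmetric matrix of size $m$ over $\R[t]$ with $\det F\neq0$. On the space $V_F=\R[t]^m/F\,\R[t]^m$ we define a pencil $C(F)$, in the variable $\lambda$, by
$$
(v,v')\longmapsto\Res\big((\lambda-t)\,v^TF^{-1}v'\big),
$$
where $\Res$ is the sum of the residues at all the points of $\C$.

\begin{lemma}\label{lem:C}
The pencil $C(F)$ has size $\deg\det F$ and invertible leading coefficient, and at every $p\in\C$ it has the same rows of positive length as $F$. Let moreover $F_y$, $y\geq0$, be a continuous family of such matrices, of bounded degree and with $\deg\det F_y$ constant. Then, in suitable bases, $C(F_y)$ tends to $C(F_0)$ as $y\to0$.
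\end{lemma}

\begin{proof}
The primary decomposition of $V_F$ is orthogonal. After extending scalars if $p$ is not real, and diagonalizing $F$ over $\calO_p$, we are reduced to the summand $\calO_p/u^e$ with $F=\eps u^e$ and $e\geq 1$. There the leading coefficient is nondegenerate and $t$ acts as a single Jordan block. Hence we get one row of positive length, which lies at $p$ and has length $e$. Its sign is $\eps$, because the inverse of the pencil takes the value $\eps(\lambda-p)^{-e}$ on the linear form $v\mapsto\Res(\eps v/u^e)$.

For the last claim, choose vector polynomials which give a basis of $V_{F_0}$. Their two Gram matrices depend continuously on $y$. The leading one remains invertible for small $y$, so they still give a basis of $V_{F_y}$.
\end{proof}

The construction and the lemma work in the same way over $\C$.

For $k\geq0$, let $L_k$ be the $k\times(k+1)$ pencil with $t$ on the diagonal and $-1$ just above it. Its kernel is spanned by $w=(1,t,\dots,t^k)^T$. Set
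$$
M_k=\begin{pmatrix}0&L_k^T\\L_k&0\end{pmatrix}.
$$
This pencil has no eigenvalues, and $M_0$ is the zero pencil of size one.

We say that $P=tA+B$ is \emph{proper} if $\infty$ is not an eigenvalue, that is, if $\rk A=\rk P$. In view of Lemma \ref{lem:C}, the classification of real symmetric pencils reads as follows.

\begin{theorem}[see \cite{Th}, \cite{LR}]\label{thm:normal}
Every proper pencil is congruent to a direct sum of blocks $M_k$, blocks $C(\eps(t-p)^e)$ with $p$ real, and blocks $C((t-p)^e(t-\bar p)^e)$ with $p$ nonreal, where $k\geq0$ and $e\geq1$. The blocks are unique up to order.
\end{theorem}

The integers $k_i$ occurring in the blocks of the first kind are the \emph{minimal indices} of $P$, and there are $n-\rk P$ of them. Set $\kappa(P)=\sum k_i$ and $|P|=\sum_{p\in\C}|D_p(P)|$. Then
\begin{equation}\label{eq:count}
\nu_j(P)=\sum_i(j-k_i)_+,\qquad \rk P=2\kappa(P)+|P|.
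\end{equation}

\begin{remark}\label{rem:replace}
The signatures of a proper pencil for $t\gg0$ and for $t\ll0$ are opposite. Hence its signature function is determined by its jumps, and the jump at $p$ is the sum of the right signs of $D_p(P)$ minus the sum of the left signs.

Suppose now that we replace some rows of $D_p(P)$ by equally many rows, having the same multisets of left and of right signs if $p$ is real. Suppose that we also modify the minimal indices, preserving their number and the second equality in \eqref{eq:count}. Then the pencil with the resulting normal form has the modified diagram at $p$, and the same diagram as $P$ at every point other than $p$ and $\bar p$, rows of length zero included.
\end{remark}

\subsection{Changes of parameter}\label{ssec:moebius}

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\R)$, set $P^g(t)=(ct+d)P(g(t))$, where $g(t)=(at+b)/(ct+d)$. This action commutes with congruence, and it preserves the rank and the minimal indices. If $p$ and $g(p)$ are finite, then $D_p(P^g)$ equals $D_{g(p)}(P)$, except that for real $p$ all signs are multiplied by the sign of $cp+d$.

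When one of the two points is $\infty$, the signs may in addition be changed by the \emph{reflection} $(e,\eps)\mapsto(e,(-1)^e\eps)$, which exchanges $h_j^+$ and $h_j^-$ for even $j$. In all cases the change depends only on $g$ and $p$. Therefore conditions i)--iv) of the Introduction are invariant under $\mathrm{SL}_2(\R)$. Any two pencils can be made proper by the same $g$.

\section{Moves and strands}\label{sec:moves}

In this section we study the virtual diagrams $\mu$ with $h(\mu)\geq0$. The idea of lowering such an array by elementary steps is the one used for degenerations of modules in \cite{Bo}, and the exchanges below are of the kind which occurs for nilpotent orbits and for cyclic quivers (see \cite{Dj}, \cite{Ke}). What we need in addition is to understand what is left when $\mu$ has positive rank.

\begin{definition}
Let $a\geq0$ and $b\geq a+2$. An \emph{exchange} is one of the replacements
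\begin{align}
(a,\eps)+(b,-\eps)&\to(a+1,-\eps)+(b-1,\eps),\tag{E1}\\
(a,\eps)+(b,\eta)&\to(a+1,\eps)+(b-1,\eta),&&\eta=-(-1)^{b-a}\eps,\tag{E2}\\
(a,\eps)+(b,\eps)&\to(a+2,\eps)+(b-2,\eps),&&b-a\geq4\text{ even},\tag{E3}
\end{align}
or, for unsigned rows, $(a)+(b)\to(a+1)+(b-1)$. A \emph{stretch} is a replacement $(a,\eps)\to(a+2,\eps)$ or $(a)\to(a+2)$. A \emph{move} is an exchange or a stretch, and the \emph{cost} of a move $X\to Y$ is the array $h(X-Y)$.
\end{definition}

Every move preserves the rank and the multisets of left and of right signs. By \eqref{eq:h}, the cost of a signed move has entries $0$ and $1$, and it equals $1$ exactly at the following pairs $(j,s)$:
\begin{itemize}
\item for (E1), at $(j,\eps)$ with $a<j<b$;
\item for (E2), at $(j,(-1)^{j-a-1}\eps)$ with $a<j<b$;
\item for (E3), at $(a+1,\eps)$, at $(j,\pm)$ with $a+2\leq j\leq b-2$, and at $(b-1,-\eps)$;
\item for a stretch, at $(a+1,\eps)$ and at $(j,\pm)$ with $j\geq a+2$.
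\end{itemize}
An unsigned exchange costs $1$ for $a<j<b$. An unsigned stretch costs $1$ for $j=a+1$, and $2$ for $j\geq a+2$.

Write a virtual diagram as $\mu=\mu_+-\mu_-$, where $\mu_+$ and $\mu_-$ are diagrams with no common row. A move $X\to Y$ is \emph{available} for $\mu$ if its cost is at most $h(\mu)$ and one of the following holds: it is an exchange with $X\subset\mu_+$, or it is any move with $Y\subset\mu_-$.

We say that $\mu$ is \emph{admissible} if $h(\mu)\geq0$ and moreover:
\begin{itemize}
\item in the signed case, for each sign $s$, the coefficients of the rows with right sign $s$ have nonnegative sum, and so do those of the rows with left sign $s$;
\item in the unsigned case, $|\mu|$ is even if $\mu$ has rank zero.
\end{itemize}

\begin{definition}
A \emph{strand} is a virtual diagram which is either a single row, or is \emph{folded}, that is, of the form
$$
(e,+)+(e,-)-(e+1,\eta)\qquad\text{or}\qquad 2(e)-(e+1).
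$$
\end{definition}

A strand $\sigma$ has rank one, and $h(\sigma)\geq0$. A folded strand has length $e-1$, possibly equal to $-1$. In the signed case we define its right sign to be $-\eta$ and its left sign to be $(-1)^e\eta$, as additivity requires. Thus the two signs of any strand differ by the factor $(-1)^{|\sigma|}$.

\begin{proposition}\label{prop:strands}
Let $\mu$ be an admissible virtual diagram for which no move is available. Then $\mu$ is a sum of strands, and the rows subtracted in the folded ones belong to $\mu_-$. In particular, if $\mu$ has rank zero then $\mu=0$.
\end{proposition}

\begin{proof}
Suppose that $\mu\neq0$. By shifting all lengths we may assume that the shortest rows occurring in $\mu$ have length zero. Set $\delta=h(\mu)$.

We begin with the signed case. The hypotheses and the conclusion are invariant under a global change of sign, and under the reflection, which interchanges (E1) and (E2). Since $\mu(0,s)=\delta_1^s\geq0$, we may assume that $\delta_1^+>0$. We first observe that
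\begin{equation}\label{eq:forbidden}
\begin{gathered}
\mu_+\text{ contains no row }(b,\eta)\text{ with }b\geq2\text{ such that}\\
\delta_{b-1}^{-\eta}>0\quad\text{and}\quad\delta_j^\pm>0\ \text{ for }2\leq j\leq b-2.
\end{gathered}
\end{equation}
Indeed, if $b=2$ then (E1) would be available on $(0,-\eta)+(2,\eta)$. If $b\geq3$, then one of the three exchanges applies to $(0,+)+(b,\eta)$, and the list of costs shows that it would be available.

Next we claim that $\delta_j^\pm>0$ for all $j\geq2$. Suppose not, and let $j\geq2$ be minimal such that one of $\delta_j^\pm$ vanishes.

\textit{Case 1.} Suppose that $\delta_j^-=0$. Set $E(i)=\sum_{e\leq i}\mu(e,-)$, which equals $\delta_{i+1}^--\delta_i^+$ by \eqref{eq:diff}. Then $E(j-1)<0$, whereas $E(i)\geq0$ for large $i$ by admissibility. Let $b\geq j$ be minimal with $E(b)\geq0$. Then $\mu(b,-)>0$. Moreover $\delta_i^+>0$ for $1\leq i<b$: for $i<j$ by the choice of $j$, and for $i\geq j$ because $E(i)<0$. Hence (E1) is available on $(0,+)+(b,-)$, a contradiction.

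\textit{Case 2.} Suppose that $\delta_j^+=0$ and that $j$ is even. The reflection brings us back to Case 1.

\textit{Case 3.} Suppose that $\delta_j^+=0<\delta_j^-$ and that $j$ is odd. By \eqref{eq:diff},
$$
\mu(j-1,-)+\mu(j,+)+\mu(j,-)+\mu(j+1,+)=\delta_{j-2}^+-2\delta_j^++\delta_{j+2}^+>0.
$$
Thus $\mu_+$ contains one of these four rows. Since $\delta_{j-2}^+$, $\delta_{j-1}^-$, $\delta_{j-1}^+$ and $\delta_j^-$ are all positive, this contradicts \eqref{eq:forbidden}. The claim is proved.

It follows from \eqref{eq:forbidden} that a row of $\mu_+$ of length at least two must be $(2,+)$, and that it can occur only if $\mu(0,-)=0$. Since no stretch is available, a row of $\mu_-$ of length at least two must be $(2,-)$, and again it can occur only if $\mu(0,-)=0$.

Suppose that $\mu(0,-)=0$, and set $m=-\mu(2,-)\geq0$. Admissibility for the left sign $-$ and for the right sign $-$ gives $\mu(1,+)\geq m$ and $\mu(1,-)\geq m$. So $\mu$ is the sum of a diagram and of $m$ copies of $(1,+)+(1,-)-(2,-)$.

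Suppose that $\mu(0,-)>0$, so that only the lengths $0$ and $1$ occur. The coefficients $\mu(1,\pm)$ are not both negative, for otherwise $(0,+)+(2,-)\to(1,-)+(1,+)$ would be available. If neither is negative, then $\mu$ is a diagram. If $\mu(1,\eta)=-m<0$, then admissibility for the right sign $\eta$ and for the left sign $-\eta$ gives $\mu(0,\pm)\geq m$. So $\mu$ is the sum of a diagram and of $m$ copies of $(0,+)+(0,-)-(1,\eta)$.

We come to the unsigned case. Here $\delta_1=\mu(0)>0$. If $j\geq2$ were minimal with $\delta_j=0$, then $\mu(j)=\delta_{j-1}+\delta_{j+1}>0$, and the exchange on $(0)+(j)$ would be available. Hence $\delta_j>0$ for all $j\geq1$. As no exchange is available, the rows of $\mu_+$ have length at most one, and $\mu_-$ has at most one row.

If $\mu_-=0$ we are done, so let $\mu_-=(e)$. Then $\delta_j\geq j-(j-e)_+=\min(j,e)$. If $e\geq2$, this makes the stretch $(e-2)\to(e)$ available. Thus $e=1$ and $\mu=m(0)-(1)$. Admissibility excludes $m=1$, so $\mu$ is the sum of a folded strand and of $m-2$ rows.
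\end{proof}

\section{Some basic degenerations}\label{sec:basic}

We now realize the moves and the strands by degenerations of pencils. Rows will be replaced as explained in Remark \ref{rem:replace}.

\begin{proposition}\label{prop:exchange}
Let $P$ be a proper pencil, and let $P'$ be obtained from $P$ by applying an exchange to $D_p(P)$. Then $P'\leq P$.
\end{proposition}

\begin{proof}
Let $X\to Y$ be the exchange, and suppose first that $p$ is real. By Lemma \ref{lem:C} and Theorem \ref{thm:normal}, it is enough to find a family $F_y$ of symmetric polynomial matrices of size two and determinant $\pm u^{a+b}$, whose diagram at $p$ is $X$ for $y>0$ and $Y$ for $y=0$. Since we can multiply by $\eps u^a$, we may assume that $a=0$ and $\eps=+$. For (E1) and (E3) we take respectively
$$
\begin{pmatrix}y^2-u&y^b\\[2pt] y^b&\dfrac{y^{2b}-u^b}{y^2-u}\end{pmatrix},
\qquad
\begin{pmatrix}y^2+u^2&y\,u^{b/2-1}\\ y\,u^{b/2-1}&u^{b-2}\end{pmatrix}.
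$$
The determinants are $-u^b$ and $u^b$, and for $y>0$ the first entry is a positive unit of $\calO_p$. For $y=0$ we get $\diag(-u,u^{b-1})$ and $\diag(u^2,u^{b-2})$, as required. For (E2) we replace $u$ by $-u$ in the first family.

If $p$ is not real, we use the first family over $\C$. Taking the real parts of the two coefficients of $C(F_y)$, on the underlying real vector space, we obtain real pencils with the required rows at $p$ and $\bar p$.
\end{proof}

The next proposition provides the degenerations which involve a singular block together with eigenvalues. The degree of a rational function is that of its numerator minus that of its denominator.

\begin{proposition}\label{prop:border}
Let $R$ be a pencil of size $m\geq0$ with invertible leading coefficient, let $k\geq0$, and let $f\in\R(t)$ be either zero or of degree $2k+1$. For every $p$ in the closed upper half-plane, let $b_p\in\calO_p^m$ be such that $d_p=f+b_p^TR^{-1}b_p$ belongs to $\calO_p$. Then there is a pencil $N$ such that $R\oplus M_k\leq N$ and, for all such $p$,
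\begin{equation}\label{eq:border}
D_p(N)=D_p\begin{pmatrix}R&b_p\\b_p^T&d_p\end{pmatrix}+D_p(M_k).
\end{equation}
Moreover, the following hold.
\begin{enumerate}[\indent i)]
\item If $f\neq0$, then $N$ has invertible leading coefficient.
\item If $f=0$, then $N$ has exactly one minimal index. This index is at least $k+\sum_p m_p\deg p$, where $m_p\geq0$ is the order of the pole of $R^{-1}b_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since the leading coefficient of $R$ is invertible, the natural maps
$$
\R^m\longrightarrow\R[t]^m/R\,\R[t]^m\longrightarrow\bigoplus_p\calO_p^m/R\,\calO_p^m
$$
are bijective. So there is a constant vector $b$ such that, for every $p$, we have $b=b_p+Rc_p$ with $c_p\in\calO_p^m$. Set $d=f+b^TR^{-1}b$. Then $d=d_p+2c_p^Tb_p+c_p^TRc_p$. Hence $d$ has no poles, and $\left(\begin{smallmatrix}R&b\\b^T&d\end{smallmatrix}\right)$ is congruent over $\calO_p$ to the matrix in \eqref{eq:border}. As $b^TR^{-1}b$ vanishes at infinity, $d$ is a polynomial of degree at most $2k+1$.

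Let $e_0,\dots,e_k$ be the standard basis of $\R^{k+1}$, and recall that $w=\sum t^ie_i$. Choose a diagonal pencil $Y$ with $w^TYw=d$, and set
$$
N=\begin{pmatrix}R&be_0^T&0\\e_0b^T&Y&L_k^T\\0&L_k&0\end{pmatrix}.
$$
Acting by the block scalar matrix $\diag(1,y,y^{-1})$ and letting $y\to0$, we see that $R\oplus M_k\leq N$.

Over $\R[t]$, replace $e_0$ by $w$ in the basis of the middle block. The restriction of $L_k$ to the span of $e_1,\dots,e_k$ is unimodular. Therefore these vectors and the last block span a unimodular hyperbolic submodule, whose diagram at $p$ is $D_p(M_k)$. The inverse of its Gram matrix vanishes on the block corresponding to $e_1,\dots,e_k$, and the remaining basis vectors are orthogonal to the last block. Hence the Schur complement of this submodule is $\left(\begin{smallmatrix}R&b\\b^T&d\end{smallmatrix}\right)$, which proves \eqref{eq:border}.

In particular $\det N=\pm f\det R$. If $f\neq0$ this has degree $m+2k+1$, and i) follows. If $f=0$ then $N$ has corank one. In a nonzero polynomial vector of its kernel, the middle component is $gw$ for some polynomial $g\neq 0$, and the first one is $-gR^{-1}b$. Thus $g$ vanishes to order at least $m_p$ at every $p$, and ii) follows.
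\end{proof}

\begin{corollary}\label{cor:stretch}
Let $Q$ be a proper pencil with a minimal index $k$ and with a row of length $a+2$ at $p$. Let $Q'$ be obtained by replacing $k$ with $k+\deg p$, and this row with the row of length $a$ and the same sign. Then $Q\leq Q'$.
\end{corollary}

\begin{proof}
Let $R$ be the block of $Q$ corresponding to the row. Over $\calO_p$, write it as the sum of $\eps u^{a+2}$ and of a unimodular matrix. Apply Proposition \ref{prop:border} with $f=0$, with $b_p=(\eps u^{a+1},0,\dots,0)^T$ in these coordinates, and with the zero vector at the other points. Then $d_p=\eps u^a$, and $\eps u^a\left(\begin{smallmatrix}u^2&u\\u&1\end{smallmatrix}\right)$ is congruent to $\diag(\eps u^a,0)$. So $N$ has the required diagrams at all points of $\C$.

The size of $N$ is $a\deg p+2(k+\deg p)+1$, and its minimal index is at least $k+\deg p$. Counting the sizes of the Kronecker blocks, we see that equality holds and that $\infty$ is not an eigenvalue.
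\end{proof}

The last degeneration that we need is well known over $\C$ (see \cite{Po}, \cite{DDD1}). We check that it is defined over $\R$.

\begin{lemma}\label{lem:indices}
If $1\leq a\leq b$, then $M_{a-1}\oplus M_{b+1}\leq M_a\oplus M_b$.
\end{lemma}

\begin{proof}
Let $S_k$ be the space of real forms of degree $k$ in $x,y$. Then $L_k^T$ is the multiplication by $ty-x$ from $S_{k-1}$ to $S_k$. For $i=0,1$, the Koszul complex of $y$ and $x^{b-a+1}$ gives exact sequences
$$
0\to S_{a-1-i}\to S_{a-i}\oplus S_{b-i}\to S_{b+1-i}\to0,
$$
which are compatible with this multiplication. So $L_a\oplus L_b$ is strictly equivalent over $\R$ to a block triangular pencil with diagonal blocks $L_{a-1}$ and $L_{b+1}$, and the other block can be scaled to zero. Strict equivalences of $L_a\oplus L_b$ induce congruences of $M_a\oplus M_b$.
\end{proof}

\section{The closure order on the orbits}\label{sec:orbits}

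We first explain the parity condition. An obstruction of this kind was found for complex symmetric pencils in \cite[Example 1]{DDD1}.

\begin{lemma}\label{lem:parity}
Let $P_m\to Q$ be a convergent sequence of pencils with $\rk P_m=\rk Q$, and let $p\in\C$. If $U$ is a sufficiently small disc centred at $p$, then for large $m$
$$
\sum_{q\in U}|D_q(P_m)|\equiv|D_p(Q)|\pmod2.
$$
\end{lemma}

\begin{proof}
A symmetric matrix of rank $r$ over a field has a nonzero principal minor of order $r$, and any such minor represents the discriminant of the nondegenerate quotient form. For a pencil, its order at $q$ is therefore congruent to $|D_q|$ modulo two. Choose such a minor for $Q$. The corresponding minors of the $P_m$ converge to it, and the claim follows from Hurwitz's theorem.
\end{proof}

\begin{theorem}\label{thm:orbits}
Let $P,Q\in\calS_n$. Then $Q\leq P$ if and only if conditions {\rm i)--iv)} of the Introduction hold.
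\end{theorem}

\begin{proof}
The ranks of matrices and the indices of real symmetric forms are lower semicontinuous. Together with Lemma \ref{lem:parity}, this shows that the conditions are necessary.

For the converse, by Subsection \ref{ssec:moebius} we may assume that $P$ and $Q$ are proper. All the pencils constructed below will be proper too, and we will not need condition ii) at $\infty$. Set
$$
c=\rk P-\rk Q,\qquad \mu_p=D_p(P)-D_p(Q),\qquad \gamma_j=\nu_j(Q)-\nu_j(P),
$$
with $\gamma_0=0$. Our hypotheses say that $\gamma_j\geq0$, that $h(\mu_p)\geq0$ for all $p\in\C$, and that $|\mu_p|$ is even for nonreal $p$ if $c=0$. In particular $c\geq0$. Moreover every $\mu_p$ is admissible: for real $p$, this follows from ii) with $j=1$ at the points on either side of $p$. We argue by induction on $c$.

Suppose that $Q$ has minimal indices, and let $k$ be the largest. For $j\geq k$ the sequence $\nu_j(Q)$ is affine in $j$, while $\nu_j(P)$ is convex. So $\gamma_j$ is concave and nonnegative for $j\geq k$, and its increments form a nonincreasing sequence of nonnegative integers. Therefore
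\begin{equation}\label{eq:gamma}
\gamma_j\geq\min(j-k,\gamma_\infty)\qquad\text{for }j\geq k,
\end{equation}
where $\gamma_\infty=\lim\gamma_j$ is infinite if $c>0$, and equals $\kappa(P)-\kappa(Q)$ if $c=0$.

\medskip
\textit{Step 1. We may assume that no move is available for any $\mu_p$.}

Suppose that an exchange $X\to Y$ is available for $\mu_p$. We replace $X$ by $Y$ in $P$ if $X\subset(\mu_p)_+$, and $Y$ by $X$ in $Q$ otherwise. The new pair satisfies the hypotheses, and by Proposition \ref{prop:exchange} it is enough to prove the theorem for it.

Suppose that a stretch is available for $\mu_p$. We claim that $Q$ has minimal indices and that $\gamma_\infty\geq\deg p$. This is clear if $c>0$. If $c=0$, then the inequalities for large $j$ give $|\mu_p|\leq-2$, and $|\mu_q|\leq0$ for all $q$. Hence $\kappa(P)-\kappa(Q)\geq\deg p$ by \eqref{eq:count}. In particular $P$ has minimal indices, and so does $Q$.

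We can therefore replace $Q$ by the pencil $Q'$ of Corollary \ref{cor:stretch}, using the largest minimal index $k$. This lowers $\nu_j(Q)$ by $\min(j-k,\deg p)$ for $j\geq k$, and leaves it unchanged for $j\leq k$. By \eqref{eq:gamma} the hypotheses still hold.

These replacements preserve the ranks and never increase any $|D_p(P)|$ or $|D_p(Q)|$, so they can only reach finitely many pairs of orbits. Each of them lowers some $h(\mu_p)$ and raises none. Hence the process stops.

\medskip
By Proposition \ref{prop:strands}, every $\mu_p$ is now a sum of $c$ strands. If $c=0$, then $P$ and $Q$ have the same diagrams, so their minimal indices have the same number and the same sum. Condition i) says that those of $Q$ majorize those of $P$. They are thus obtained from those of $P$ by a sequence of steps $(a,b)\mapsto(a-1,b+1)$ with $1\leq a\leq b$, and Lemma \ref{lem:indices} gives $Q\leq P$. From now on we assume that $c>0$, and $k$ denotes the largest minimal index of $Q$.

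\medskip
\textit{Step 2. Construction of a rational function of degree $2k+1$.}

Let $\Sigma\subset\C$ be the set of all the eigenvalues of $P$ and of $Q$. For $p\in\Sigma$ write $\mu_p=\sigma_{p,1}+\dots+\sigma_{p,c}$, using the same strands at conjugate points. On each interval of $\R\smallsetminus\Sigma$, the virtual diagram $\mu_p$ is a constant sum of $c$ rows of length zero. Their signs are the right signs of the strands at the left endpoint, and the left signs of the strands at the right endpoint, whenever these endpoints are finite.

Proceeding from left to right, we can therefore number the strands, and list these signs as locally constant functions $\eta_1,\dots,\eta_c$ on $\R\smallsetminus\Sigma$, so that the values of $\eta_i$ on the two sides of a real point $p\in\Sigma$ are the left and right signs of $\sigma_{p,i}$. For a suitable overall sign, the real rational function
$$
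f_i=\pm\prod_{p\in\Sigma}(t-p)^{|\sigma_{p,i}|}
$$
then has sign $\eta_i$ on $\R\smallsetminus\Sigma$.

The pencil $Q$ has $c$ more minimal indices than $P$. Thus \eqref{eq:count} gives $0\leq\gamma_k\leq ck-\kappa(Q)+\kappa(P)$, and
$$
\sum_{i=1}^c\deg f_i=|P|-|Q|=c+2\kappa(Q)-2\kappa(P)\leq c\,(2k+1).
$$
Fix $i$ such that $m=2k+1-\deg f_i$ is nonnegative. Choose $q\in\R$ larger than all the real points of $\Sigma$, and set $f=(q-t)^mf_i$.

Notice that, if $m$ is odd, then both signs occur among $\eta_1(q),\dots,\eta_c(q)$. Indeed, suppose that they are all equal to $\eta$. The sum $\eta_1+\dots+\eta_c$ is the difference of the signatures of $P$ and $Q$, so by Remark \ref{rem:replace} all these functions equal $-\eta$ for $t\ll0$. Then $\deg f_i$ is odd, and $m$ is even.

\medskip
\textit{Step 3. Raising the rank of $Q$.}

Write $Q=R\oplus M_k\oplus Q''$, where $R$ has invertible leading coefficient and $Q''$ is the sum of the other singular blocks. We apply Proposition \ref{prop:border} to $R$, $k$ and $f$, with the following vectors $b_p$.

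If $p\notin\Sigma$, or if $\sigma_{p,i}$ is a single row, then $f\in\calO_p$ and we take $b_p=0$. Bordering adds to $D_p(R)$ the row of $f$, which is $\sigma_{p,i}$ when $p\in\Sigma$.

Suppose that $\sigma_{p,i}=(e,+)+(e,-)-(e+1,\eta)$. The row $(e+1,\eta)$ belongs to $D_p(Q)$, hence to $D_p(R)$. So we may diagonalize $R$ over $\calO_p$ with first entry $\eta u^{e+1}$. By construction $f=-\eta\beta^2u^{e-1}$ for some unit $\beta\in\calO_p$. We take $b_p=(\beta u^e,0,\dots,0)^T$, which gives $d_p=0$. Bordering replaces the first entry of $R$ by
$$
u^e\begin{pmatrix}\eta u&\beta\\ \beta&0\end{pmatrix},
$$
whose diagram is $(e,+)+(e,-)$. So again it adds $\sigma_{p,i}$. A folded strand at a nonreal point is treated in the same way, with $\eta=1$.

We obtain a proper pencil $Q_1=N\oplus Q''$ of rank $\rk Q+1$, such that $Q\leq Q_1$. It remains to check the hypotheses for $P$ and $Q_1$.

We have $\nu_j(Q_1)=\nu_j(Q)-(j-k)_+$, so i) follows from \eqref{eq:gamma}. For $p\in\Sigma$, the difference $D_p(P)-D_p(Q_1)$ is the sum of the other $c-1$ strands, and its array $h$ is nonnegative. For $p\notin\Sigma\cup\{q\}$, the row of $f$ has length zero and occurs in $\mu_p$. When $m$ is odd and $p>q$, this uses the last observation of Step 2.

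At $q$ we subtract from $\mu_q$ a row of length $m$. If $m$ is even, this row is $(m,\eta_i(q))$, and $\mu_q$ contains $(0,\eta_i(q))$. If $m$ is odd, then $\mu_q$ contains $(0,+)+(0,-)$. In both cases the array $h$ of the difference is nonnegative.

Finally, if $c=1$ then $D_p(Q_1)=D_p(P)$ for all nonreal $p$, so iv) holds. By induction $Q_1\leq P$, and therefore $Q\leq P$.
\end{proof}

\begin{remark}
Condition iv) does not follow from the others, as one sees by taking $P=M_1$ and $Q=M_0\oplus C(t^2+1)$. For $P=tI_n-B$ and $Q=(tI_{r}-B')\oplus0$, condition ii) with $j=1$ is the Cauchy interlacing between the eigenvalues of $B$ and those of $B'$.
\end{remark}

\section{Coalescence of eigenvalues, and the closure order on the bundles}\label{sec:bundles}

We start from the inequalities which hold when several points converge to one. For nonreal limits this is the rank argument used for pencils without symmetry in \cite{DD}, where it is attributed to I.~de Hoyos.

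\begin{lemma}\label{lem:cluster}
Let $F_m\to F$ be a convergent sequence of real symmetric polynomial matrices of bounded degree. Let $x_1<\dots<x_l$ be real points and let $y_1,\dots,y_{l'}$ be distinct points of the open upper half-plane, all depending on $m$ and converging to $p$. Suppose that the diagrams $D_i=D_{x_i}(F_m)$ and $Z_a=D_{y_a}(F_m)$ do not depend on $m$, and let $j_i,k_a\geq0$.
\begin{enumerate}[\indent i)]
\item If $p$ is real and $J=\sum j_i+2\sum k_a$, then
$$
h_J^s(D_p(F))\leq\sum_ih_{j_i}^{s_i}(D_i)+\sum_ah_{k_a}(Z_a),\qquad s_i=(-1)^{j_{i+1}+\dots+j_l}s.
$$
\item If $p$ is not real and $J=\sum k_a$, then $h_J(D_p(F))\leq\sum_ah_{k_a}(Z_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Set $g_m=\prod(t-x_i)^{j_i}\prod(t-y_a)^{k_a}(t-\bar y_a)^{k_a}$. The forms $\Res(v^TF_mv'/g_m)$, on vector polynomials of degree less than $J$, converge to the form \eqref{eq:form} of $F$. By the Chinese remainder theorem, each of them is the orthogonal sum of its local parts.

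The part at $x_i$ is the form \eqref{eq:form} of order $j_i$ for $F_m$ multiplied by a unit of sign $(-1)^{j_{i+1}+\dots+j_l}$. The part at $y_a,\bar y_a$ is the real part of a complex form of rank $h_{k_a}(Z_a)$, so both its indices equal this rank. We conclude by semicontinuity.

ii) The argument is the same, over $\C$ and with $g_m=\prod(t-y_a)^{k_a}$.
\end{proof}

Accordingly, we define the \emph{convolution} of two arrays by
$$
(h*h')_J^s=\min_{j+j'=J}\big(h_j^{(-1)^{j'}s}+h'^{\,s}_{j'}\big),
$$
and by the same formula without signs in the unsigned case. This operation is associative.

\subsection{The three rules}

Let $Z$ and $Z'$ be unsigned diagrams with lengths $z_1\leq\dots\leq z_r$ and $z_1'\leq\dots\leq z_r'$. We let $Z*Z'$ be the diagram with lengths $z_i+z_i'$. Then
\begin{equation}\label{eq:unsigned}
h(Z*Z')=h(Z)*h(Z').
\end{equation}
Indeed $(j+j'-z_i-z_i')_+\leq(j-z_i)_++(j'-z_i')_+$, with equality if $(j,j')$ and $(z_i,z_i')$ are comparable in the product order. A monotone lattice path through all the points $(z_i,z_i')$ provides such a pair $(j,j')$ for every value of $j+j'$.

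We now turn to real points. A sequence $D_1,\dots,D_l$ of signed diagrams is \emph{composable} if the right signs of each $D_i$ form the same multiset as the left signs of $D_{i+1}$. In this case we can number the rows $(e_{i,a},\eps_{i,a})$ of $D_i$ so that these signs match for each $a$. For any such numbering, we say that $E=\sum_a(\sum_ie_{i,a},\eps_{l,a})$ is a \emph{product} of the $D_i$. If $x_1<\dots<x_l$, then the matrix
\begin{equation}\label{eq:diagonal}
\diag\Big(\eps_{l,a}\prod_i(t-x_i)^{e_{i,a}}\Big)_a
\end{equation}
has diagram $D_i$ at $x_i$, and its diagram becomes $E$ when all the $x_i$ coincide. Thus Lemma \ref{lem:cluster} gives
\begin{equation}\label{eq:product}
h(E)\leq h(D_1)*\dots*h(D_l).
\end{equation}

Let $D$ be a signed diagram, and let $m$ be the largest length of its rows, or $m=1$ if $|D|=0$. The \emph{columns} $C_1,\dots,C_m$ of $D$ are defined as follows: $C_i$ is obtained by replacing each row $(e,\eps)$ with $(1,(-1)^{e-i}\eps)$ if $i\leq e$, and with $(0,\eps)$ otherwise. Then $D$ is a product of its columns.

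\begin{definition}
Let $D,D'$ be composable. If all the rows of $D$ have length at most one, we let $D*D'$ be the product in which, for each sign $s$, the rows $(1,s)$ of $D$ are matched with the longest rows of $D'$ having left sign $s$. In general we set
$$
D*D'=C_1*(C_2*\cdots*(C_m*D')\cdots),
$$
where $C_1,\dots,C_m$ are the columns of $D$.
\end{definition}

Rules which add signed boxes to the longest possible rows also occur for generic extensions of representations of cyclic quivers \cite{DeDu}, and for associated varieties of representations of $\mathrm U(p,q)$ \cite{Tr}. We will only need the following property.

\begin{proposition}\label{prop:real}
Let $D,D'$ be composable. Then $h(D*D')=h(D)*h(D')$. Moreover $D*D'$ is a product of $D_0$ and $D'$, where $D_0$ is a diagram with the same length, left signs and right signs as $D$, and such that $h(D_0)\leq h(D)$.
\end{proposition}

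\begin{proof}
Suppose first that the rows of $D$ have length at most one. Fix $J\geq1$ and $s$. By \eqref{eq:product}, it is enough to show that $h_J^s(D*D')$ equals one of the terms $j=0$ and $j=1$ of the convolution. Consider a matched pair of rows, of lengths $a\in\{0,1\}$ in $D$ and $e$ in $D'$. By \eqref{eq:h}, it contributes to each of these two terms what it contributes to $h_J^s(D*D')$, with two exceptions. Both of them require the matching sign to be $(-1)^{J-1}s$. The exception for $j=0$ occurs when moreover $a=1$ and $e<J$, and the one for $j=1$ when $a=0$ and $e\geq J$. By the choice of the matching, the two exceptions cannot both be present.

In general we deduce that $h(D*D')=h(C_1)*\dots*h(C_m)*h(D')$. We claim that
$$
h(C_1)*\dots*h(C_m)=h(D).
$$
The inequality $\geq$ is \eqref{eq:product}. The value $h_J^s(D)$ is attained, row by row, at the term $(j_1,\dots,j_m)=(1,\dots,1,0,\dots,0)$ if $J\leq m$, and at $(1,\dots,1,J-m+1)$ if $J>m$. This proves the claim, and with it the first assertion.

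Finally, by construction $D*D'$ is a product of $D_0$ and $D'$, where $D_0$ is some product of $C_1,\dots,C_m$. Then $h(D_0)\leq h(D)$ by \eqref{eq:product} and the claim.
\end{proof}

When a conjugate pair reaches the real line, there may be several generic outcomes.

\begin{definition}
Let $D$ be a signed diagram and let $Z$ be an unsigned diagram of the same rank $r$, with lengths $z_1\leq\dots\leq z_r$. A \emph{landing} of $Z$ on $D$ is a diagram $\sum_i(e_i+2z_i,\eps_i)$, where $(e_1,\eps_1),\dots,(e_r,\eps_r)$ is any numbering of the rows of $D$ with $e_1\leq\dots\leq e_r$.
\end{definition}

\begin{proposition}\label{prop:landing}
Let $D$ and $Z$ be as above, with $r\geq1$, and let $E$ be a signed diagram of any rank such that
\begin{equation}\label{eq:landing}
h_{2j+j'}^s(E)\leq h_j(Z)+h_{j'}^s(D)\qquad\text{for all }j,j'\geq0\text{ and all }s.
\end{equation}
Then there is a landing $\widetilde D$ of $Z$ on $D$ such that $h(E)\leq h(\widetilde D)$.
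\end{proposition}

\begin{proof}
Set $l_i=e_i+2z_i$, and call \emph{block} a maximal set of indices with the same $e_i$. We have to arrange the signs within each block. If $(j,j')$ is comparable with $(z_i,e_i)$ in the product order, then
\begin{equation}\label{eq:comparable}
h_{2j+j'}^s(l_i,\eps_i)=(j-z_i)_++h_{j'}^s(e_i,\eps_i).
\end{equation}

Say that a level $J$ is \emph{critical} if, for some $i$, we have $l_i<J<l_{i+1}$, $e_i=e_{i+1}$, and $J-e_i$ is odd. A noncritical $J\geq l_1$ can be written as $2j+j'$, where $(j,j')$ lies between two consecutive pairs $(z_i,e_i)$ or above the last one. By \eqref{eq:landing} and \eqref{eq:comparable}, the required inequality at level $J$ then holds for every landing. In particular $h_{l_1}^\pm(E)=0$, which settles the levels $J<l_1$.

Fix now a block, with common length $e$ and with $b^s$ rows of sign $s$. Its critical levels are the numbers $J=e+2j+1$ with $\min z_i\leq j<\max z_i$, where $i$ runs over the block. Only these values of $j$ are considered from now on. Let $B$ be the sum of the rows of $\widetilde D$ in the earlier blocks. By \eqref{eq:comparable}, the values of $h(B)$ at the levels $J$ and $J\pm1$ do not depend on the arrangement of those blocks. The later blocks contribute nothing at these levels.

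Let $n_j$ be the number of indices of our block with $z_i\leq j$, and let $n_j^s$ be the number of those which receive the sign $s$. Set $a_j=\sum(j-z_i)_+$, the sum being taken over the block. Then $h_J^s(\widetilde D)=h_J^s(B)+a_j+n_j^s$. So, setting $\rho=h(E-B)$, what we need is
$$
n_j^s\geq \lambda_j^s,\qquad\text{where}\quad \lambda_j^s=\rho_J^s-a_j.
$$

The levels $J\pm1$ are not critical, hence $\rho_{J-1}^\pm\leq a_j$ and $\rho_{J+1}^\pm\leq a_j+n_j$. Set $N^s(x)=\rho_{x+1}^s-\rho_x^{-s}$. We obtain
\begin{equation}\label{eq:lambda}
\lambda_j^s\leq N^s(J-1),\qquad \lambda_j^s\leq n_j-N^{-s}(J).
\end{equation}
All the rows of $B$ are shorter than $e+2\min z_i$, so by \eqref{eq:diff} the function $N^s$ is nondecreasing from this level on. Therefore
\begin{equation}\label{eq:pairs}
\lambda_j^s+\lambda_{j'}^{-s}\leq n_{j'}\qquad\text{for }j\leq j'.
\end{equation}

Applying \eqref{eq:landing} to the pair $(j,e+1)$, and using \eqref{eq:comparable} outside the block, we get $\lambda_j^s\leq b^s$. If $e\geq1$, the pair $(j+1,e-1)$ gives in the same way $\lambda_j^s\leq n_j$. If $e=0$ then $B=0$ and $N^{-s}\geq0$, so this inequality follows from \eqref{eq:lambda}.

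Let $m_j^s$ be the maximum of $0$ and of the numbers $\lambda_{j'}^s$ with $j'\leq j$. The last two bounds and \eqref{eq:pairs} show that $m_j^s\leq b^s$ and $m_j^++m_j^-\leq n_j$. We now list the signs of the block as follows. For increasing $j$, we append signs until exactly $m_j^s$ copies of each sign $s$ have been used, and at the end we append the remaining ones. The first $n_j$ signs then include at least $m_j^s$ copies of $s$, as required.
\end{proof}

\subsection{Bundles}\label{ssec:bundles}

The \emph{type} of a proper pencil consists of its minimal indices, of the sequence of its diagrams at the real eigenvalues taken in increasing order, and of the multiset of its diagrams at the eigenvalues in the open upper half-plane. By Theorem \ref{thm:normal} and Remark \ref{rem:replace}, the eigenvalues of a pencil of a given type can be prescribed arbitrarily, subject to their order, and they determine its orbit. There are finitely many types in each size.

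\begin{definition}
The \emph{bundle} of a type is the set of all the pencils $P^g$, where $P$ has this type and $g\in\mathrm{SL}_2(\R)$.
\end{definition}

The bundles form a partition of $\calS_n$. To see this, let $P$ and $P^g$ be proper, and keep the notation of Subsection \ref{ssec:moebius}. If $c=0$, then the type of $P^g$ depends only on the type of $P$ and on the sign of $d$. If $c\neq0$, then $cp+d=1/(a-c\,g(p))$. So the type of $P^g$ depends only on the type of $P$, on the sign of $c$, and on the position of $a/c$ among the real eigenvalues of $P$. Hence, if some pencil of one type is carried by $\mathrm{SL}_2(\R)$ to a second type, then every pencil of either type can be carried to the other, and the two bundles coincide.

Thus a real eigenvalue may pass through $\infty$ within a bundle, and its signs are reversed when it does. This differs from the convention of \cite{DDD2} for Hermitian pencils, where the eigenvalue $\infty$ is kept fixed.

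\begin{definition}
A \emph{coalescence} is one of the following modifications of the type of a proper pencil. The minimal indices and the other diagrams are left unchanged.
\begin{enumerate}[\indent(C1)]
\item Two eigenvalues in the open upper half-plane, with diagrams $Z$ and $Z'$, are replaced by one with diagram $Z*Z'$.
\item Two consecutive real eigenvalues, with diagrams $D$ and $D'$ in this order, are replaced by one with diagram $D*D'$.
\item An eigenvalue in the open upper half-plane with diagram $Z$ is removed, and the diagram $D$ at a real point, which need not be an eigenvalue, is replaced by a landing of $Z$ on $D$.
\end{enumerate}
The bundle of the new type is said to be obtained by a coalescence from that of the old one.
\end{definition}

These operations preserve the rank, the number $|P|$, and the signatures on the two sides of the real points involved. So the result is again the type of a pencil in $\calS_n$.

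\begin{theorem}\label{thm:bundles}
Let $\calB\subset\calS_n$ be a bundle. Then $Q\in\overline\calB$ if and only if $Q\leq P'$ for some $P'$ whose bundle is obtained from $\calB$ by a finite, possibly empty, sequence of coalescences. Moreover, $\overline\calB$ is a union of bundles.
\end{theorem}

\begin{proof}
The set $\overline\calB$ is stable under congruence and under $\mathrm{SL}_2(\R)$. For the sufficiency it is thus enough to show that it contains every pencil $P'$ whose type is obtained by one coalescence from a type occurring in $\calB$.

Let $p$ be the new eigenvalue of $P'$. In the cases (C1) and (C3), consider respectively the matrices $F_y$ given by
\begin{gather*}
\diag\big((t-p)^{z_i}(t-\bar p)^{z_i}(t-p-y)^{z_i'}(t-\bar p-y)^{z_i'}\big)_i,\\
\diag\big(\eps_i(t-p)^{e_i}((t-p)^2+y^2)^{z_i}\big)_i.
\end{gather*}
Replace the blocks of $P'$ at $p$ by $C(F_y)$. By Lemma \ref{lem:C}, for small $y>0$ we get pencils of the original type, which converge to a pencil congruent to $P'$.

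In the case (C2), write $D*D'$ as a product of $D_0$ and $D'$ as in Proposition \ref{prop:real}, and use the matrices \eqref{eq:diagonal} with $x_1=p-y$ and $x_2=p$. This shows that $P'$ is a limit of pencils whose type is the original one with $D$ replaced by $D_0$. These belong to $\overline\calB$ by Theorem \ref{thm:orbits}.

Conversely, let $Q$ be the limit of a sequence $P_m\in\calB$. Passing to a subsequence, we may assume that the eigenvalues of $P_m$ converge in $\C\cup\{\infty\}$. After acting with one element of $\mathrm{SL}_2(\R)$, we may assume that their limits are finite and that $Q$ is proper. Passing again to a subsequence, all the $P_m$ are proper and of the same type, and each converging eigenvalue carries a constant diagram.

Let $p$ be a limit of eigenvalues, lying in the open upper half-plane. We merge the eigenvalues which converge to $p$ by means of (C1). By Lemma \ref{lem:cluster} and \eqref{eq:unsigned}, the resulting diagram $Z$ satisfies $h(D_p(Q))\leq h(Z)$.

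Let $p$ be a real limit of eigenvalues. We merge the real eigenvalues which converge to $p$ into a diagram $D$, by means of (C2). If there are none we take $D=D_p(P_m)$, which is constant for large $m$. If no nonreal eigenvalue converges to $p$, then $h(D_p(Q))\leq h(D)$ by Lemma \ref{lem:cluster} and Proposition \ref{prop:real}. Otherwise we merge those in the upper half-plane into a diagram $Z$, by means of (C1). The same two results and \eqref{eq:unsigned} show that $E=D_p(Q)$ satisfies \eqref{eq:landing}, and we apply (C3) with the landing given by Proposition \ref{prop:landing}.

Let $P'$ be a pencil of the resulting type, with its eigenvalues at the corresponding limits. We check the conditions of Theorem \ref{thm:orbits} for $Q$ and $P'$. At the limits of eigenvalues, ii) and iii) hold by construction. At any other point, $\infty$ included, $P'$ has the same diagram as $P_m$ for large $m$. It also has the same minimal indices. So the remaining inequalities in i)--iii) follow by semicontinuity. Finally, iv) follows from Lemma \ref{lem:parity}. Hence $Q\leq P'$.

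For the last claim, keep $Q$ and $P'$ as above, and let $Q_1$ have the same type as $Q$. Choose a bijection of $\C$ which commutes with conjugation, preserves the upper half-plane, is increasing on $\R$, and carries the eigenvalues of $Q$ to the corresponding ones of $Q_1$. Moving the eigenvalues of $P'$ by this bijection we obtain a pencil $P_1'$ of the same type as $P'$, and $Q_1\leq P_1'$ by Theorem \ref{thm:orbits}. Therefore $\overline\calB$ contains the whole bundle of $Q$.
\end{proof}

\begin{remark}
Let us omit the rows of length zero. Then
\begin{align*}
(1,+)*(1,+)&=(1,+)+(1,+),& (1,+)*(1,-)&=(2,-),\\
(2,+)*(2,+)&=(4,+),& (2,+)*(2,-)&=(3,-)+(1,+).
\end{align*}
The first line recovers the classical fact that two simple real eigenvalues can form a Jordan block only if their signs are opposite. The second line is the example of the Introduction. A simple conjugate pair which reaches a real point other than an eigenvalue has the two landings $(2,+)$ and $(2,-)$.
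\end{remark}

\subsection{Further developments}

Theorems \ref{thm:orbits} and \ref{thm:bundles} decide every inclusion between closures, but we have not singled out the covering relations among them. Symmetric matrix polynomials of higher degree are not treated either. Section \ref{sec:moves} and Lemma \ref{lem:cluster} do not depend on the degree, whereas the constructions of Section \ref{sec:basic} rely on the normal form of pencils.

\end{document}
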